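\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\sgn}{\operatorname{sgn}}

\title{Bisecting three classes of lines in near-linear time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given $n$ red, green, and blue lines in general position in $\R^3$, there is a vertical plane whose cross-section has a line bisecting all three colors.
Pilz and Schnider showed how to find such a plane in $O(n^2\log^2 n)$ time, even if it has to contain a prescribed vertical axis.
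We find a plane and its bisector in $O(n\log^2 n)$ expected time.
For a prescribed axis, we give a deterministic algorithm with running time $O(\lambda(n)n^{\varepsilon})$ for every $\varepsilon>0$, where $\lambda(n)=O(n^{4/3})$ is the maximum complexity of a level among $n$ lines in the plane.
The first algorithm also bisects three planar point sets with two lines, one of which has a given direction; the previous bound for this task was $O(n^{7/3})$.
\end{abstract}

\section{Introduction}

By the ham-sandwich theorem, one line suffices to bisect two finite point sets in the plane.
For three sets it usually does not.
Barba asked whether a third set can be accommodated when the points are cut out of lines in space by a plane that we may choose.

Let $\LL$ be a set of $n$ lines in $\R^3$, partitioned into a red, a green, and a blue class.
A plane $P$ that contains none of the lines meets them in a finite point set, its \emph{cross-section}.
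A line $\ell\subset P$ \emph{bisects} a class if each of the two open half-planes of $P$ bounded by $\ell$ meets at most half of the lines of the class.
We call $(P,\ell)$ a \emph{solution} if $P$ is vertical and $\ell$ bisects all three classes.

\begin{problem}\label{prob}
Given three classes of lines in general position in $\R^3$, find a solution.
\end{problem}

Schnider~\cite{schnider} proved that a solution exists, and that $P$ can be required to contain the $z$-axis.
Pilz and Schnider~\cite{ps} gave a combinatorial proof and an algorithm that finds such a solution in $O(n^2\log^2 n)$ time.
We know of no faster algorithm, with or without the requirement on~$P$.
Our main result solves Problem~\ref{prob} in time that is optimal up to logarithmic factors.

\begin{theorem}\label{thm:main}
For three classes of lines in general position in $\R^3$, with $n$ lines in total, a solution can be found by a Las Vegas algorithm in $O(n\log^2 n)$ expected time.
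\end{theorem}

This algorithm makes use of the freedom to choose any vertical plane.
We also improve the bound of~\cite{ps} when the axis is prescribed.
Let $\lambda(n)$ be the maximum number of vertices on a level in a simple arrangement of at most $n$ lines in the plane.

\begin{theorem}\label{thm:axis}
Suppose in addition that the $z$-axis is generic with respect to the lines.
For every $\varepsilon>0$, a solution whose plane contains the $z$-axis can be found deterministically in $O(\lambda(n)n^{\varepsilon})$ time.
\end{theorem}

By Dey's theorem~\cite{dey}, this is $O(n^{4/3+\varepsilon})$.
A recent preprint~\cite{openai} bounds the number of halving lines by $O(n^{4/3-\delta})$ for an unspecified $\delta>0$.
Any level can be moved to the middle by adding at most $n$ lines, so that bound carries over to $\lambda(n)$ and puts the exponent in Theorem~\ref{thm:axis} strictly below $4/3$.
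None of our proofs depends on~\cite{openai}.
We do not obtain an unconditional near-linear bound for a prescribed axis; Section~\ref{sec:conclusion} describes the obstacle.

\subparagraph*{Preliminaries.}
An arrangement of lines in the plane is \emph{simple} if no two lines are parallel and no three are concurrent.
We say that $\LL$ is in \emph{general position} if its lines are disjoint and non-vertical, and their projections to the $xy$-plane form a simple arrangement.
When a plane rotates about the $z$-axis, an \emph{event} occurs if it becomes parallel to a line of $\LL$ or if three points of its cross-section become collinear.
The axis is \emph{generic} if it meets no line of $\LL$, and the events are finite in number and occur one at a time.
These conditions go beyond the definition of general position in~\cite{ps}, although the case analysis there also treats one event at a time.
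We work in the real RAM.
For Theorem~\ref{thm:axis} we compare roots of polynomials of bounded degree in constant time, as in~\cite{ps}.

We assume that every class has odd size.
Otherwise, we delete one line from each even class; a solution remains a solution when these lines are put back.

The \emph{$k$-level} of $m$ lines in the plane consists of the points with at most $k$ lines strictly below and at most $m-k-1$ lines strictly above them.
Starting from a given edge, a level can be traversed in $O(\log m)$ amortized time per edge after $O(m\log m)$ preprocessing~\cite{bj,ew}.
Both of our algorithms use the following bound of Clarkson and Shor~\cite{cs}.

\begin{lemma}\label{lem:ball}
In a simple arrangement of $m$ lines, for every point $o$ and every $D\ge1$, there are $O(mD)$ vertices that are strictly separated from $o$ by at most $D$ lines.
\end{lemma}

\begin{proof}
Move $o$ slightly into a cell; this adds at most two separating lines for each vertex.
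Keep every line independently with probability $\pi=1/(D+3)$.
A vertex that we want to count becomes a vertex of the cell of $o$ with probability at least $\pi^2(1-\pi)^{D+2}\ge\pi^2/3$.
This cell has at most $\pi m$ vertices in expectation.
\end{proof}

\subparagraph*{Related work.}
Lo, Matou\v{s}ek, and Steiger~\cite{lms} find a planar ham-sandwich cut in linear time.
In $\R^3$, their bound is proportional to the worst-case time for constructing a planar level.
The algorithm in~\cite{ps} also constructs median levels, and it uses them to guide a parametric search~\cite{megiddo} through the order types of the cross-sections.
For Theorem~\ref{thm:axis} we keep that guidance but examine only a neighborhood of the median level.
For Theorem~\ref{thm:main} we traverse only pieces of levels that are short by an averaging argument, and the value of $\lambda(n)$ plays no role.

Axelrod-Freed and Sober\'on~\cite{afs} showed that the bisector can be required to be horizontal instead of meeting an axis.
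We look for a vertical bisector.
This is dual to bisecting three planar point sets with two lines, which was first studied by Bereg et al.~\cite{bereg}.
Barba, Pilz, and Schnider~\cite{pizza} proved that one of the two lines can be given a direction or be made to pass through a point, and found such lines in $O(n^{7/3})$ time.
The existence of a vertical bisector is therefore not new, and neither is the use of parity for such problems; see~\cite{hs,lms,ps}.
What we need is a parity argument that can be evaluated quickly on part of the search space.

\section{A Parity Argument}\label{sec:parity}

We first turn Problem~\ref{prob} into a search for a vertex of a planar arrangement.
We then label the edges of the arrangement, so that the labels on the boundary of a region give the parity of the number of solutions inside.
Finally, we show how to compute the labels along a level.

\subsection{Vertical bisectors in the projection}

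Let $h_1,\dots,h_n$ be the projections of the lines to the $xy$-plane.
We assume that none is parallel to the $y$-axis and number them by increasing slope.
Vertices and (open) edges refer to their arrangement.
Let $u_m\in\Z^3$ be $(1,0,0)$, $(0,1,0)$, or $(0,0,1)$ if $h_m$ is red, green, or blue, respectively.
For a point $p$, let $s_m(p)$ be $1$, $0$, or $-1$ if $p$ lies above, on, or below $h_m$.

We name directions by the numbers $j\in\{\frac12,1,\frac32,\dots,n+\frac12\}$.
An integer $i$ stands for the direction of $h_i$, and $i+\frac12$ for a direction between those of $h_i$ and $h_{i+1}$, oriented to the right in both cases.
The numbers $\frac12$ and $\nu:=n+\frac12$ stand for the negative and the positive $y$-direction.
Define
\[
F_j(p)=\sum_{m=1}^n \sgn(j-m)\,s_m(p)\,u_m ,
\]
and let $f_j(p)$ be the sum of the three coordinates of $F_j(p)$.
These functions are constant on each edge, and $F_\nu=-F_{1/2}$.

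Walk in direction $j$ along the line through $p$.
The $m$-th term of $F_j(p)$ is $u_m$ if we cross $h_m$ before $p$, and $-u_m$ if we cross it after $p$.
It vanishes if $h_m$ contains $p$ or $m=j$.
In particular, a linear change of coordinates only renames the functions $F_j$ and possibly changes their signs.
Since the classes are odd, we have the following \emph{parity rule}: a coordinate of $F_j(p)$ is even if and only if an odd number of the terms of its color vanish.

A pair $(v,i)$ of a vertex $v$ and an integer $i\in\{1,\dots,n\}$ is \emph{balanced} if $F_i(v)=0$.
By the parity rule, $h_i$ and the two lines through $v$ then have three different colors.
Let $P$ be the vertical plane over the line through $v$ parallel to $h_i$, and let $\ell$ be the vertical line over $v$.
Then $P$ contains no line of $\LL$, and each class has equally many points on the two sides of $\ell$.
So it suffices to find a balanced pair.

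\subsection{Edge labels}

Consider the infinite path
\[
\Gamma:\quad (0,0,0),\ (0,2,0),\ (0,2,-2),\ (0,4,-2),\ (0,4,-4),\ \dots
\]
in the lattice $(2\Z)^3$.
The midpoints of its edges form the set
\[
Y=\{z\in\Z^3 : z_1=0,\ z_2+z_3=1,\ z_2>0\}.
\]
Every element of $Y$ has exactly two even coordinates.
We also need the set
\[
Q=\{z\in\Z^3: z_1=0,\ z_2+z_3>0\}\ \cup\ \{z\in\Z^3: z_1=0,\ z_2+z_3=0,\ z_2<0\}.
\]
We write $[\,\cdot\,]$ for the truth value of a condition and take all congruences modulo $2$.
The \emph{label} of an edge $e$ is
\[
\omega(e)\equiv [F_{1/2}(e)\in Q]+\sum_{i=1}^n[F_i(e)\in Y].
\]

\begin{lemma}\label{lem:local}
For every vertex $v$, the labels of its four edges add up, modulo $2$, to the number of balanced pairs $(v,i)$.
\end{lemma}

\begin{proof}
Let $v=h_a\cap h_b$.
The sign vectors of the four edges arise from that of $v$ by setting either $s_a$ or $s_b$ to $\pm1$.
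All sums over $e$ below range over these edges.
We claim that, for every $i$,
\begin{equation}\label{eq:cube}
[F_{i-1/2}(v)\in Y]+[F_{i+1/2}(v)\in Y]+\sum_{e}[F_i(e)\in Y]\equiv[F_i(v)=0].
\end{equation}

Suppose that $i\notin\{a,b\}$ and let $z=F_i(v)$.
The six vectors on the left are $z\pm u_i$, $z\pm u_a$, and $z\pm u_b$.
If the three colors differ, then $z\in(2\Z)^3$, and the left side is the degree of $z$ in $\Gamma$.
This degree is odd exactly for $z=0$.
If two of the colors agree, two pairs of vectors cancel.
By the parity rule, $z\ne0$ and the remaining two vectors have only odd coordinates, so both sides vanish.

Suppose now that $i=a$; the case $i=b$ is symmetric.
The first two terms cancel, and so do those of the two edges on $h_b$.
For an edge $e$ on $h_a$, the vector $F_a(e)$ has only one even coordinate and is not in $Y$.
Moreover, $F_a(v)\neq0$.
This proves~\eqref{eq:cube}.

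When we sum~\eqref{eq:cube} over $i$, the first two terms telescope to $[w\in Y]+[-w\in Y]$, where $w=F_{1/2}(v)$.
It remains to prove
\[
\sum_e[F_{1/2}(e)\in Q]\equiv[w\in Y\cup-Y].
\]
The vectors on the left are $w\pm u_a$ and $w\pm u_b$.
If $u_a=u_b$, they cancel and $w_1$ is odd.
If neither line is red, all five vectors have an odd first coordinate.
In both cases, both sides vanish.
So let $h_a$ be red and $h_b$ not red.
The vectors $w\pm u_a$ have an odd first coordinate and are not in $Q$.
If $w_1\ne0$, both sides vanish again, so let $w_1=0$.
The number $w_2+w_3$ is odd, and so are the second coordinates of $w\pm u_b$.
If $|w_2+w_3|\ge3$, both or neither of $w\pm u_b$ lie in $Q$.
If $w_2+w_3=1$, then $w+u_b\in Q$, while $w-u_b\notin Q$ exactly if $w_2>0$.
If $w_2+w_3=-1$, then $w-u_b\notin Q$, while $w+u_b\in Q$ exactly if $w_2<0$.
Hence exactly one of $w\pm u_b$ lies in $Q$ if and only if $w\in Y\cup-Y$.
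\end{proof}

\begin{lemma}\label{lem:infinity}
The labels of the unbounded edges have an odd sum, and they can all be computed in $O(n)$ time.
\end{lemma}

\begin{proof}
Let $e_k$ be the rightmost edge on $h_k$.
Then $s_m(e_k)=\sgn(k-m)$, and the leftmost edge on $h_k$ has the opposite signs.
The sum in question is therefore congruent to
\[
\sum_{k}\bigl([F_{1/2}(e_k)\in Q]+[-F_{1/2}(e_k)\in Q]\bigr)+\sum_{i,k}[F_i(e_k)\in Y\cup-Y].
\]
The vector $F_i(e_k)=\sum_m\sgn(i-m)\sgn(k-m)u_m$ is symmetric in $i$ and $k$.
For $i=k$ it has only one even coordinate.
So the second sum is even.
For a nonzero vector $z$, we have $[z\in Q]+[-z\in Q]=[z_1=0]$.
The vector $F_{1/2}(e_k)$ is nonzero, and its first coordinate vanishes exactly if $h_k$ is the red line of median slope.
So the first sum is $1$.

With prefix sums of $u_1,\dots,u_n$, we can evaluate any $F_j(e_k)$ in constant time.
As $f_i(e_k)=n-2|i-k|$ for $i\neq k$, only a constant number of indices $i$ can contribute to each label.
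\end{proof}

For a set $S$ of vertices, let $\partial S$ be the set of edges that have exactly one endpoint in $S$.
Summing Lemma~\ref{lem:local} over $S$ gives the first part of the next statement, and Lemma~\ref{lem:infinity} then gives the second.

\begin{corollary}\label{cor:parity}
The number of balanced pairs $(v,i)$ with $v\in S$ is congruent to $\sum_{e\in\partial S}\omega(e)$.
The total number of balanced pairs is odd.
\end{corollary}

\subsection{Labels along a level}

Let $b$ be a non-integer direction.
As $n$ is odd, $f_b$ is even on edges and odd on vertices, and its values on an edge and on an endpoint differ by $1$.
For an even $\kappa$ with $|\kappa|<n$, the \emph{$(b,\kappa)$-level} consists of the edges with $f_b(e)=\kappa$.
It is an ordinary level in coordinates in which $b$ is the $y$-direction.
The monotonicity in the next lemma is a form of Lov\'asz's lemma on halving edges~\cite{lovasz}.

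\begin{lemma}\label{lem:monotone}
Let $e_0,\dots,e_N$ be consecutive edges of a $(b,\kappa)$-level, and let $j$ be any direction.
Then the sequence $f_j(e_t)$ is monotone.
On every interval of indices $t$ on which it is constant, $F_j(e_t)-\sigma F_b(e_t)$ is constant for some $\sigma\in\{1,-1\}$.
\end{lemma}

\begin{proof}
After a change of coordinates, $b=\nu$ and the edges are listed from left to right.
Let $e_{t-1}$ lie on $h_m$ and $e_t$ on $h_{m'}$.
The only signs that change are $s_m$ and $s_{m'}$, and $s_{m'}(e_{t-1})=s_m(e_t)=\sgn(m'-m)$.
Hence
\[
F_j(e_t)-F_j(e_{t-1})=\sgn(m'-m)\bigl(\sgn(j-m)u_m-\sgn(j-m')u_{m'}\bigr).
\]
The coordinate sum of this vector is nonnegative.
It is zero only if $\sgn(j-m)=\sgn(j-m')$.
In that case this common sign $\sigma$ is nonzero, and the vector is $\sigma(F_\nu(e_t)-F_\nu(e_{t-1}))$.
Consecutive steps share an edge, so $\sigma$ stays the same as long as $f_j$ does.
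\end{proof}

A label is a sum of $n+1$ terms, but Lemma~\ref{lem:monotone} lets us handle each term for a whole level at once.
The \emph{rank} of an edge on $h_i$ is the number of vertices of $h_i$ to its left.

\begin{lemma}\label{lem:labels}
The labels and ranks of consecutive edges $e_0,\dots,e_N$ of a $(b,\kappa)$-level can be computed in $O((n+N)\log n)$ time.
\end{lemma}

\begin{proof}
Consecutive edges differ in two signs, so we obtain all $F_b(e_t)$ and $F_{1/2}(e_t)$ in $O(n+N)$ time.
Build a balanced tree with leaves $0,\dots,N$.
Leaf $0$ stores $F_j(e_0)$, leaf $t>0$ stores $F_j(e_t)-F_j(e_{t-1})$, and inner nodes store sums.
Let $j$ run from $\frac12$ to $\nu$.
Leaf $0$ is updated once per step.
Any other leaf changes only when $j$ reaches or leaves the index of one of its two lines.
This makes $O(n+N)$ updates in total, and at every step any $F_j(e_t)$ is available as a prefix sum.
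When $j$ is an integer $i$, we read off the rank $(n-1+f_i(e_t))/2$ of each edge $e_t$ on $h_i$.

At the same step, we use monotonicity to find the interval $I_i$ of indices with $f_i(e_t)=1$, by two descents in the tree.
On $I_i$ we have $F_i(e_t)=\sigma F_b(e_t)+w$, and we obtain suitable $\sigma$ and $w$ from the first two edges of the interval (if there is only one, take $\sigma=1$).
Thus $F_i(e_t)\in Y$ if and only if three conditions hold: $t\in I_i$, the first coordinate of $F_b(e_t)$ has a known value, and its second coordinate lies in a known half-line.

It remains to count, for every $t$, the indices $i$ for which these conditions hold.
Group the indices $i$ and $t$ by the value of the first coordinate.
Within a group, sweep over $t$ and keep the half-lines of the currently active intervals $I_i$ in search trees with subtree counts.
This takes $O((n+N)\log n)$ time in total.
\end{proof}

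\section{The Algorithm}\label{sec:algorithm}

We maintain a set $S$ of vertices that accounts for an odd number of balanced pairs.
Initially $S$ contains all vertices.
We repeatedly cut $S$ along a level and keep the odd part.
The main task is to find levels that split $S$ evenly and have only $O(n)$ edges inside the current region.

\subsection{Cutting along a level}

The set $S$ is described by a list of constraints of the form $f_j>\kappa$ or $f_j<\kappa$, where $j$ is not an integer and $\kappa$ is even.
Let $E$ be the set of edges that satisfy all constraints in their weak form, that is, with equality allowed.
The \emph{arc} of a cut $(j,\kappa)$ is the set $\gamma$ of edges of the $(j,\kappa)$-level that are in $E$ just before the cut is made.
By Lemma~\ref{lem:monotone}, these edges are consecutive on the level.

We store neither $S$ nor $E$.
We store only the set $B$ that consists of the unbounded edges and the arcs of all previous cuts.
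For each edge in $B$, we record its label, its rank, whether it is in $E$, and which of its endpoints are in $S$.
An edge is identified by its line and its rank.

Every edge at a vertex of $S$ is in $E$.
An edge of $E\setminus B$ is bounded and satisfies all constraints strictly, so both of its endpoints are in $S$.
Consequently,
\begin{equation}\label{eq:stored}
\partial S\subseteq B\qquad\text{and}\qquad |E|\le 2|S|+|B|.
\end{equation}

\begin{lemma}\label{lem:cut}
Suppose that there are $O(\log n)$ constraints and that their arcs have $O(n\log n)$ edges in total.
\begin{enumerate}
\item[(a)] In $O(n\log n)$ time, we can compute $|S|$ and draw a uniformly random vertex of $S$.
\item[(b)] Given a cut $(j,\kappa)$ with arc $\gamma$, in $O((n+|\gamma|)\log n)$ time we can compute the stored data for both parts of $S$, together with their sizes and the parities of their numbers of balanced pairs.
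\end{enumerate}
\end{lemma}

\begin{proof}
(a) On each line, the edges of $\partial S$ delimit the runs of consecutive vertices in $S$.
Adding their ranks with the appropriate signs gives the number of vertices of $S$ on that line.
These numbers add up to $2|S|$.
To draw a vertex, choose a line with probability proportional to its number, sort the vertices on it, mark the runs, and choose one of the marked vertices uniformly.

(b) Evaluate $f_j$ on all of $B$.
This takes $O(n)$ time for the first edge of each old arc, constant time for each further edge, and constant time for each unbounded edge.

If $\gamma$ is not empty, its first edge lies in $B$.
Indeed, this edge is either unbounded, or its predecessor on the level violates a weak constraint.
In the latter case it satisfies that constraint with equality, because the values on consecutive edges are even and differ by at most $2$.
It then belongs to an old arc.

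So a scan of $B$ either finds an edge of $\gamma$ or shows that $\gamma$ is empty.
From that edge we traverse the level in both directions until we leave $E$.
During the traversal we maintain the values of all constraint functions, at a cost of $O(\log n)$ per edge.
They also tell us which endpoints of the edges of $\gamma$ are in each part.
Lemma~\ref{lem:labels} supplies the labels and ranks.
An old edge with $f_j(e)\ne\kappa$ is on the same side of the cut as its endpoints, and an edge outside $E$ has no endpoint in $S$.
Hence all records can be updated.
The sizes follow from (a), and the parities from Corollary~\ref{cor:parity} and~\eqref{eq:stored}.
\end{proof}

\subsection{Choosing the cut}

For points or edges $p$ and $q$, let $d(p,q)=\sum_m|s_m(p)-s_m(q)|$.
This distance satisfies the triangle inequality, and
\[
|f_j(p)-f_j(q)|\le d(p,q)\qquad\text{for all } j.
\]
Equality holds for the non-integer direction $j(p,q)$ that corresponds to the segment $pq$, because along this segment all terms of $f_j$ change in the same sense.
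(If $pq$ is parallel to $h_i$, either of $i\pm\frac12$ will do.)
Applying Lemma~\ref{lem:monotone} to the direction $j(e,e')$, we get
\begin{equation}\label{eq:between}
d(e,e')\le d(e,e'')\qquad\text{whenever $e'$ lies between $e$ and $e''$ on a level.}
\end{equation}

A \emph{random cut} is chosen as follows.
Draw $p$ and $q$ independently and uniformly from $S$.
Let $j$ be $\nu$ or $j(p,q)$, each with probability $\frac12$.
Finally, let $\kappa$ be a uniformly random even number between $f_j(p)$ and $f_j(q)$; if there is none, the attempt fails.

\begin{lemma}\label{lem:random}
There are absolute constants $c_1$ and $c_2$ with the following property.
If $V=|S|\ge c_1n$ and $|E|\le 3V$, then, with probability bounded away from zero, a random cut has an arc of at most $c_2n$ edges and leaves at least $V/11$ vertices on each side.
\end{lemma}

\begin{proof}
Let $w=cV/n$, where $c>0$ is a small absolute constant to be fixed below, and choose $c_1$ so large that $w\geq10$.
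Call $\kappa$ \emph{good} if the cut $(j,\kappa)$ leaves at least $V/11$ vertices on each side.
We show that, with constant probability over $p$, $q$, and $j$, at least half of the candidates for $\kappa$ are good, and there are at least $w/2$ good ones.
This suffices.
The arcs for different values of $\kappa$ are disjoint subsets of $E$, so the good ones have average length at most $6V/w=6n/c$.
At least half of them then have length at most $c_2n$, where $c_2=12/c$.

\emph{Case 1: no interval of length $w$ contains the value $f_\nu(v)$ for $V/2$ or more vertices $v\in S$.}
Sort $S$ by $f_\nu$ and split it into ten consecutive groups of nearly equal size.
With constant probability, $p$ is in the second group, $q$ is in the ninth, and $j=\nu$.
Then $f_\nu(q)-f_\nu(p)>w$.
Every candidate separates the first group from the last and is therefore good.

\emph{Case 2: some interval of length $w$ contains $f_\nu(v)$ for all $v$ in a set $S'\subseteq S$ with $|S'|\ge V/2$.}
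Fix a vertex $v_0\in S'$ and consider the $(\nu,f_\nu(v_0)+1)$-level.
Move each $v\in S'$ parallel to the $y$-axis until it hits this level.
Let $\bar v$ be the edge that it hits, taking the left edge if it hits a vertex.
Then
\[
d(v,\bar v)\le w+3\le 2w.
\]
Sort $S'$ by $x$-coordinate and split it into five consecutive groups, each of size at least $V/11$.
With constant probability, $p$ is in the second group, $q$ is in the fourth, and $j=j(p,q)$.
Put $\Delta=d(p,q)$.

By~\eqref{eq:between}, every $v$ in the third group satisfies
\[
d(v,p)\le d(\bar v,\bar p)+4w\le d(\bar q,\bar p)+4w\le \Delta+8w .
\]
Lemma~\ref{lem:ball} gives $V/11=O(n(\Delta+8w))$.
If $c$ is small enough, this forces $\Delta\ge40w$.

We may assume that $f_j(q)=f_j(p)+\Delta$, the other sign being symmetric.
Then $f_j(\bar q)-f_j(\bar p)\geq\Delta-4w>0$, so $f_j$ is non-decreasing along the level.
It follows that $f_j\le f_j(p)+4w$ on the first group and $f_j\ge f_j(q)-4w$ on the fifth.
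Every even number strictly between these two bounds is good.
Of the $\Delta/2$ candidates, these are at least $(\Delta-8w)/2-1\ge\Delta/4\ge 10w$.
\end{proof}

\subsection{Finding a balanced pair}

The search has two phases.
The first runs as long as $|S|\ge c_3n\log n$, for a large constant $c_3$.
We try a random cut, and abandon it if its traversal exceeds $c_2n$ edges or if one part has fewer than $|S|/11$ vertices.
Otherwise we keep the part with an odd number of balanced pairs.

Each accepted cut shrinks $S$ by a factor of at least $11/10$.
So there are $O(\log n)$ constraints, and their arcs have $O(n\log n)$ edges in total, with constants that do not depend on $c_3$.
For large $c_3$ we thus have $|B|\le|S|$, and $|E|\le3|S|$ by~\eqref{eq:stored}.
By Lemmas~\ref{lem:cut} and~\ref{lem:random}, the phase makes $O(\log n)$ attempts in expectation, each in $O(n\log n)$ time.

When the second phase begins, $|E|=O(n\log n)$.
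We now use only cuts $(\nu,\kappa)$ and perform a binary search on $\kappa$, always keeping the odd part.
The arcs of these $O(\log n)$ cuts are disjoint subsets of the edge set $E$ at the beginning of the phase.
Together they take $O(n\log^2n)$ time.
At the end, $S$ lies between two consecutive levels that have both been cut, so every edge at a vertex of $S$ is in $B$.
Grouping these edges by their endpoints, we find a vertex $v\in S$ whose four labels have an odd sum.
By Lemma~\ref{lem:local}, some pair $(v,i)$ is balanced, and we find $i$ by evaluating $F_1(v),\dots,F_n(v)$ in $O(n)$ total time.
This proves Theorem~\ref{thm:main}.

If some classes were even, the solution can be made to halve them exactly.
Each class has one line that passes through $v$ or is $h_i$.
By moving the point and turning the direction slightly, we can choose the sides of these three lines independently.
For an even class, we choose the side opposite to that of the deleted line.
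If all classes are even, $\ell$ then avoids $\LL$ and can be tilted.
It passes above exactly half of the lines of each class, as in Barba's original formulation (see~\cite{schnider}).

We also obtain the improvement for two cuts in the plane that was announced in the abstract.

\begin{corollary}
Given three planar point sets with $n$ points in total and a point $q$, possibly at infinity, all in general position, one can find two lines, one of them through $q$, such that each of their two open double wedges contains at most half of each set.
The expected time is $O(n\log^2n)$.
\end{corollary}

\begin{proof}
Double wedges are projectively invariant, so let $q$ be the point at vertical infinity.
Make the sets odd, and map each point $(\alpha,\beta)$ to the line $y=\alpha x+\beta$.
Then $s_m(v)$ gives the side of the $m$-th point with respect to the line dual to $v$, and $\sgn(i-m)$ gives its side with respect to the vertical line through the $i$-th point.
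A balanced pair $(v,i)$ yields the two lines.
\end{proof}

\section{A Prescribed Axis}\label{sec:axis}

We now prove Theorem~\ref{thm:axis}.
Let $P_t$ be the directed plane through the $z$-axis that contains the vector $(1,t,0)$.
As $t$ runs through $\R$, it turns by $180^\circ$.
We use $x$ and $z$ as coordinates on $P_t$ and denote by $A(t)$ the line arrangement dual to its cross-section.
The coefficients of these lines are rational functions of $t$ of bounded degree.

\subsection{The oracle}

We use the sidedness oracle of Pilz and Schnider.
They state its running time with Dey's bound substituted; the work consists of traversing a constant number of median levels.

\begin{lemma}[Pilz and Schnider~\cite{ps}]\label{lem:oracle}
Let the classes be odd.
Given a directed plane through the $z$-axis, in $O(\lambda(n)\log^2n)$ time one can either find a solution in it or compute a bit, its \emph{trace}, with the following properties.
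The two orientations of a plane have different traces, and between two planes with different traces there is a plane that contains a solution.
\end{lemma}

We maintain an open interval $I$ whose ends have different traces, starting with $I=\R$.
To \emph{resolve} a batch of $M$ rational functions of $t$ of bounded degree, we compute their zeros and poles and perform a binary search on them, using median selection and the oracle.
This either finds a solution, in which case we stop, or shrinks $I$ so that every function of the batch has constant sign on it.
The time is $O(M+\lambda(n)\log^2n\log M)$.

The first batch removes from $I$ the $n$ times at which $P_t$ is parallel to a line.
At any remaining time, a bisector passes through a point of each class.
It is not vertical, since no three projections are concurrent.
It therefore corresponds to a point on the median level of $A(t)$ in which three lines meet.

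\subsection{Following the median level}

We restrict the dual plane to abscissas in $[-\Omega,\Omega]$, where $\Omega$ is a symbolic large number.
A polynomial that involves $\Omega$ is resolved by resolving its coefficients.
At each time in $I$, its sign is then known for all sufficiently large $\Omega$.

A \emph{subproblem} $(H,k,W)$ consists of a subset $H$ of the lines, an integer $k$, and a closed vertical slab $W$.
Each wall of $W$ lies at $\pm\Omega$ or moves with the intersection of two fixed lines.
We require that, for all $t\in I$, the part of the median level of $A(t)$ in $W$ is the $k$-level of $H$ and meets no line outside $H$.
Initially there is one subproblem, which contains all lines.

We refine subproblems by enclosing the level between two simplified levels of a sample, a technique that we take from Matou\v{s}ek~\cite{matousek}.
Lemma~\ref{lem:ball} makes the size of the result depend on the actual complexity of the level.

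\begin{lemma}\label{lem:refine}
There is an absolute constant $C\ge1$ such that the following holds for every fixed positive integer $r$.
Let $(H,k,W)$ be a subproblem with $m=|H|\ge100r$.
By resolving two batches of $O(m)$ functions, and with $O(m)$ further work, we can replace it by subproblems whose slabs subdivide $W$.
Each of them has at most $Cm/r$ lines, and their sizes add up to at most $C(m+rN)$.
Here $N$ is the number of vertices of the median level in the interior of $W$, at any time $t_0$ in the resulting interval $I$ for which $A(t_0)$ is simple.
\end{lemma}

\begin{proof}
Let $\eta=1/(100r)$.
Compute a subset $R\subseteq H$ of constant size with the following property.
For every $t$ and every segment or vertical ray, open or closed, the fractions of the lines of $R$ and of $H$ that meet it differ by at most $\eta$.
These ranges are semialgebraic of bounded complexity, so such an $\eta$-approximation can be found deterministically in $O(m)$ time~\cite{cm}.
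The $O$-terms in the rest of the proof do not depend on $r$.

Put $a=|R|$, $D=\lfloor a/r\rfloor$, and $\kappa=\lfloor ka/m\rfloor$.
Comparing downward rays that start just above and just below a line of $R$ gives $1/a\le2\eta+1/m$.
Hence $D\ge33$ and $\eta a\le D/50$.
A point on the $k$-level of $H$ therefore has
\begin{equation}\label{eq:band}
\text{fewer than $\kappa+D$ lines of $R$ strictly below it, and more than $\kappa-D$ on or below it.}
\end{equation}

The first batch fixes the order of the slopes in $R$, the orientation of all its triples, and the left-to-right order of its vertices and the walls of $W$.
The arrangement of $R$ is then simple and combinatorially constant on $I$.

Among the levels $\kappa+3D+1,\dots,\kappa+4D$ of $R$, choose one with the fewest vertices in $W$.
Form an \emph{upper chain} by joining its two points on the walls via every $D$-th vertex.
Form a \emph{lower chain} in the same way from the levels $\kappa-4D,\dots,\kappa-3D-1$.
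If one of these two ranges is not contained in $\{0,\dots,a-1\}$, omit the corresponding chain.
A line that meets a segment of a chain also meets the piece of the level that the segment replaces.
So each segment meets at most $D+2$ lines of $R$.
By~\eqref{eq:band}, the $k$-level of $H$ runs strictly between the two chains at all times in $I$.

Vertical lines through the vertices of the chains cut the region between them into trapezoids, which are unbounded if a chain was omitted.
Each side of a trapezoid meets $O(D)$ lines of $R$, and hence $O(m/r)$ lines of $H$.
The second batch fixes the position of every line of $H$ relative to every corner.
The degrees are bounded, because each corner is determined by a bounded number of input lines.
For each trapezoid, we create the subproblem that consists of its slab and the lines that meet it.
Its index is $k$ minus the number of lines that pass below the trapezoid.
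These are valid subproblems with $O(m/r)$ lines each.

To count them, consider time $t_0$.
Cut the $k$-level of $H$ in $W$ into at most $1+Nr/m$ pieces with $O(m/r)$ vertices each, and mark a point on every piece.
Let $v\in W$ be a vertex of one of the at most $2D$ levels of $R$ from which we chose.
Let $\bar v$ be the point of the $k$-level with the same abscissa, and let $o$ be the marked point of its piece.
By~\eqref{eq:band}, the segment $v\bar v$ meets $O(D)$ lines of $R$.
The segment $\bar vo$ meets $O(m/r)$ lines of $H$, and hence $O(D)$ lines of $R$.
So $O(D)$ lines of $R$ separate $v$ from $o$.
By Lemma~\ref{lem:ball}, there are $O((1+Nr/m)aD)$ such vertices $v$ in total.
Each vertex lies on two levels, so the two chosen levels have $O((1+Nr/m)a)$ vertices in $W$.
The chains thus have $O((1+Nr/m)a/D)=O(r+Nr^2/m)$ segments.
Multiplying by $O(m/r)$ gives the total size $O(m+rN)$.
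\end{proof}

Fix a large constant $r>C$.
In each round, we refine all subproblems that have at least $100r$ lines, merging their first batches into one batch and their second batches into another.
There are at most $1+\log n/\log(r/C)$ rounds.
Let $M_i$ be the total size of the subproblems after $i$ rounds.
The slabs have disjoint interiors, so at a common time $t_0$ their values $N$ add up to at most $\lambda(n)$.
Hence
\[
M_0=n,\qquad M_{i+1}\le C\bigl(M_i+r\lambda(n)\bigr).
\]
As $n=O(\lambda(n))$, we get $M_i=O((2C)^i\lambda(n))$.
If $r$ is large enough in terms of $\varepsilon$, this is $O(\lambda(n)n^{\varepsilon/2})$ in every round.

In the end, all subproblems have constant size.
A last batch resolves, for every triple of lines in a common subproblem, the determinant that tests whether they meet in a point.
By then the oracle must have found a solution.
Otherwise $I$ would still contain a time with a solution, and the three lines through its dual point would belong to one subproblem.
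Their determinant would vanish at that time, and thus on all of $I$, contrary to the genericity of the axis.

We have resolved $O(\log n)$ batches, each with $O(\log n)$ calls to the oracle.
The total time is $O(\lambda(n)n^{\varepsilon/2}\log n+\lambda(n)\log^4n)=O(\lambda(n)n^\varepsilon)$, which proves Theorem~\ref{thm:axis}.

\section{Conclusion}\label{sec:conclusion}

Problem~\ref{prob} can be solved in near-linear expected time, however large $\lambda(n)$ turns out to be.
We do not know whether the two logarithmic factors or the randomization are needed.
For odd classes, the plane that we find is parallel to one of the lines.
Pilz and Schnider~\cite{ps} asked whether such a solution always exists among the planes through a prescribed axis; our results do not answer this.

The main question left open is a near-linear bound for a prescribed axis.
It is closely tied to ham-sandwich cuts in space.
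Map a point $(p_1,p_2,p_3)$ with $p_1>0$ to the line $x=p_1$, $z=p_2+(p_3/p_1)y$.
This line passes above the line $z=\alpha x+\beta$ of $P_t$ exactly if $p_2+tp_3-\alpha p_1-\beta>0$.
For such lines, the non-vertical bisectors in the planes $P_t$ are thus ham-sandwich cuts of three point sets in $\R^3$.
For that problem, the best bound we know is still the cost of constructing a planar level~\cite{lms}, which Theorem~\ref{thm:axis} matches up to the factor $n^\varepsilon$.
This is not a formal reduction: the projections of these lines are parallel, and perturbing them may create additional solutions near the $yz$-plane.
It does suggest that further progress for a prescribed axis should begin with ham-sandwich cuts in $\R^3$.

\end{document}
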